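\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\frakC}{\mathfrak C}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calN}{\mathcal N}
\newcommand{\HH}{\mathscr H}
\newcommand{\Vmin}{V_{\mathrm{min-tr}}}
\newcommand{\aan}{\mathbb A^{1,\mathrm{an}}_L}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sp}{sp}
\DeclareMathOperator{\lcm}{lcm}

\newtheoremstyle{stmt}{}{}{\itshape}{}{\bfseries}{.}{5pt}{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{stmt}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheoremstyle{pt}{}{}{\normalfont}{}{\bfseries}{}{5pt}{(\thmnumber{#2})\thmnote{ #3.}}
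\theoremstyle{pt}
\newtheorem{point}[subsection]{}

\title[Minimal triangulations and ramification]{Minimal triangulations, stable models, and ramification: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D10 (primary) and 14G22, 14E22 (secondary)}

\begin{document}

\begin{abstract}
Let $\frakC$ be a curve of genus at least two over a complete discretely valued field $K$ whose residue field is algebraically closed of characteristic $p$. Call $d$ the least common multiple of the multiplicities occurring in the minimal triangulation of its analytification. Fantini and Turchetti showed that $d$ divides the degree of the minimal extension giving semi-stable reduction, with equality when $p\nmid d$. We give a short proof of their theorem. The minimal triangulation is identified by counting the leaves of a finite tree, and the stable model is descended by averaging over the $d$-th roots of unity. In the last section we treat marked curves, and show that in the wild case the two integers can differ only by a power of $p$.
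\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field that is complete for a discrete valuation, and suppose that its residue field $k$ is algebraically closed, of characteristic $p\geqslant0$. Consider a smooth, projective, geometrically connected $K$-curve $\frakC$ of genus at least two. By Deligne and Mumford \cite{DM}, the curve has semi-stable reduction over some finite extension of $K$. One would like to find the smallest such extension from data defined over $K$.

The classical answer uses the minimal regular model with strict normal crossings (snc). Saito \cite{Sai} showed that the multiplicities of its principal components decide whether a tame extension suffices. When one does, Halle \cite{Hal} showed that their least common multiple is the minimal degree; see also Nicaise \cite{Nic}. In the wild case that number need not divide the minimal degree (see \cite{Lor}), although it does for potentially Mumford curves, by Obus and Turchetti \cite{OT}.

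Fantini and Turchetti \cite{FT} obtained a divisibility valid for all curves by passing to the Berkovich analytification $C$ of $\frakC$. A \emph{triangulation} of $C$ is a finite nonempty set of type 2 points that cuts $C$ into virtual discs and virtual annuli, and the \emph{multiplicity} of a type 2 point $x$ is $m(x)=\big[|\HH(x)^\times|:|K^\times|\big]$. The purpose of this paper is to give a short proof of their main theorem \cite[Theorem 5.2]{FT}, including the existence and uniqueness of the minimal triangulation.

\medskip
\noindent{\bf Theorem (see Proposition~\ref{prop_min} and Theorem~\ref{thm_main}).}
{\it The curve $C$ has a unique minimal triangulation $\Vmin$. The integer
\[
d=\lcm\{m(x)\mid x\in\Vmin\}
\]
divides the degree of every finite extension of $K$ over which $\frakC$ has semi-stable reduction. Some such extension is tamely ramified if and only if $p\nmid d$, and then the smallest one is the unique extension of degree $d$.}
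\medskip

The proof in \cite{FT} first constructs a minimal strong triangulation from the nodes of the analytic skeleton. It then removes the bending points of one-ended virtual annuli. Both steps use the splitting function and fusion lemmas based on work of Ducros. Multiplicities are followed through base change by graded reduction. Finally, semi-stability is detected through Serre's criterion and the correspondence between vertex sets and normal models.

We use none of these tools. Starting from the stable model and its formal fibers, which \cite{FT} also takes as given, we make two observations.
\begin{enumerate}
\item A vertex of the stable model cannot lie in a disc or an annulus. Otherwise a closed annulus with two boundary points would cut out of the dual graph a tree with three leaves. This determines $\Vmin$.
\item On an affine chart of the stable model over a Galois extension $L$, the supremum norm is Galois invariant. If $p\nmid d$, averaging shows that on functions defined over the extension $K_d$ of degree $d$ this norm takes values in $|K_d|$. The chart then descends to $K_d$, however wild $L|K_d$ may be.
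\end{enumerate}

Both observations have antecedents. Over an algebraically closed field the minimality of the stable vertex set is well known, see \cite[\S4.3]{Ber90} and \cite[\S4]{BPR}. Skeletons over a general field are defined by projection in \cite{Tem}. The projection of a semi-stable vertex set is shown to be a triangulation in \cite[Proposition 4.10]{FT}, and we repeat that easy argument. We also keep from \cite{FT} the comparison of value groups, and the aim of finding a model whose special fiber is unchanged by base extension. The averaging is an elementary instance of tame descent for norms, a principle going back to Rousseau's theorem on buildings; see \cite{Pra}, \cite[\S2.6]{Zie}, and \cite{FT18} for semi-affinoid spaces. None of these results is assumed below.

In Section~\ref{sec_comp} we extend the proof to marked curves. We also show that $d$ and the minimal degree always have the same prime-to-$p$ part. The comparison between triangulations and snc models in \cite[Theorem 7.4]{FT} is a separate result, which we do not reprove.

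\medskip
\noindent{\bf Notation.}
We keep $K$, $k$, $p$, $\frakC$, and $C$ as above, and choose a uniformizer $\pi$ of $K$. If $p=0$, the condition $p\nmid n$ holds for all $n\geqslant1$. Finite extensions $L$ of $K$ are taken inside a fixed algebraic closure. We write $R_L$ for the valuation ring of $L$ and $\tau_L\colon C_L\to C$ for the projection, which is surjective. Statements of \cite{FT} are numbered as in its arXiv version.

\section{Analytic curves and stable models}

In this section we fix the definitions and list the classical facts that the proof uses.

\begin{point}[Extensions of $K$]\label{pt_fields}
Every finite extension $L$ of $K$ is totally ramified, so $|K^\times|$ has index $[L:K]$ in the cyclic group $|L^\times|$. It is tamely ramified exactly when $p\nmid[L:K]$.

If $p\nmid n$, then $K$ contains the group $\mu_n$ of $n$-th roots of unity, and $K_n=K(\pi^{1/n})$ is cyclic of degree $n$ over $K$. Any $L$ of degree divisible by $n$ contains $K_n$. Indeed, $\pi=u\varpi^{[L:K]}$ for a uniformizer $\varpi$ and a unit $u$ of $R_L$, and $u$ is an $n$-th power by Hensel's lemma. In particular $K_n$ is the only extension of degree $n$.
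\end{point}

\begin{point}[Discs and annuli]\label{pt_line}
A point $x$ of an analytic curve has \emph{type 2} if the residue field $\widetilde{\HH(x)}$ is transcendental over $k$. The line $\aan$ contains no topological circle \cite[\S4.2]{Ber90}. Its type 2 points have residue field isomorphic to $k(t)$, by \cite[1.4.4]{Ber90} and L\"uroth's theorem. If $T$ is the coordinate and $s>0$ is not in $|\pi|^\Q$, then exactly one point satisfies $|T|=s$, because at such a point the nonzero monomials of a polynomial have distinct absolute values.

A \emph{disc} over $L$ is a space isomorphic to $\{|T|<1\}\subset\aan$. An \emph{annulus} is a space isomorphic to $\{r<|T|<1\}$, with $r\in|L^\times|$ and $r<1$. A $K$-analytic space is \emph{semi-affinoid} if it is the generic fiber of an affine special formal $R_K$-scheme. As in \cite{FT}, a \emph{virtual disc} (respectively \emph{virtual annulus}) is a connected semi-affinoid curve that becomes a disjoint union of discs (respectively annuli) over a finite separable extension. No condition is imposed on its ends.
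\end{point}

\begin{point}[Models]\label{pt_models}
A \emph{model} of $\frakC_L$ is a flat proper $R_L$-scheme $\calX$ with generic fiber $\frakC_L$. It has a specialization map $\Sp\colon C_L\to\calX_k$, compatible with morphisms of models and with base change. The \emph{formal fiber} $\Sp^{-1}(P)$ of a closed point $P$ is open. It is also semi-affinoid, being the generic fiber of $\Spf\widehat{\mathcal O}_{\calX,P}$ \cite[\S1]{Ber96}.

The model is \emph{semi-stable} if $\calX_k$ is reduced and its singularities are nodes. It is \emph{stable} if, moreover, each component of geometric genus zero has degree at least three in the dual graph, loops being counted twice. We say that $\frakC$ has \emph{semi-stable reduction over $L$} if $\frakC_L$ has a semi-stable model.

This holds for some finite Galois extension $L$ of $K$. Whenever it holds, $\frakC_L$ has a stable model, which is projective, normal, and unique up to unique isomorphism. Its base change to a finite extension of $L$ is again stable, with the same special fiber. See \cite[Lemma 1.12 and Corollary 2.7]{DM} and \cite[Theorems 10.3.34 and 10.4.3]{Liu}.
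\end{point}

\begin{point}[The stable vertex set]\label{pt_stable}
Let $\calY$ be the stable model of $\frakC_L$.
\begin{enumerate}
\item Exactly one point $y$ specializes to the generic point of a given component $E$ of $\calY_k$. It is the absolute value defined by the local ring of $\calY$ at that generic point \cite[Proposition 2.4.4]{Ber90}. As $\calY_k$ is reduced,
\[
|\HH(y)^\times|=|L^\times|\qquad\text{and}\qquad\widetilde{\HH(y)}=k(E).
\]
We write $E=E_y$ and denote the set of these points by $W_L$.
\item The formal fiber of a smooth closed point is a disc, and that of a node is an annulus; see \cite[Propositions 2.2 and 2.3]{BL} and \cite[Corollary 10.3.22]{Liu}.
\item The dual graph $\Gamma$ of $\calY_k$ embeds in $C_L$ with vertex set $W_L$. Its edges are the segments joining the two ends of those annuli; see \cite[\S4.3]{Ber90} and \cite[\S5]{Ber99}.
\end{enumerate}
Enlarging $L$ does not change $\calY_k$, so the new vertex set projects onto the old one. Hence the finite nonempty set of type 2 points
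\[
V=\tau_L(W_L)\subset C
\]
is the same for all finite extensions $L$ giving semi-stable reduction.
\end{point}

\begin{point}[Quotients]\label{pt_quot}
Suppose in addition that $L|K$ is Galois with group $G$. By uniqueness of the stable model, the action of $G$ on $\frakC_L$ extends to $\calY$. Being projective, $\calY$ is covered by $G$-stable affine open sets $\Spec B$ that meet $\calY_k$. For a subgroup $H$ of $G$, the schemes $\Spec B^H$ glue to a model $\calY/H$ of $\frakC_{L^H}$. The map $\calY\to\calY/H$ is finite and its fibers are the $H$-orbits \cite[Expos\'e V, \S1]{SGA1}.
\end{point}

\section{The minimal triangulation}

In this section we show that the set $V$ of \ref{pt_stable} is the minimal triangulation of $C$.

\begin{lemma}\label{lem_leaves}
Suppose that $\frakC$ has semi-stable reduction over $L$. If an open subspace $U$ of $C_L$ is a disc or an annulus, then $U\cap W_L=\emptyset$.
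\end{lemma}

\begin{proof}
Let $T$ be a coordinate on $U$ as in \ref{pt_line}, and assume that $y\in U\cap W_L$. Since $y$ has type 2, we have $|T(y)|>0$. Choose $a<|T(y)|<b$ outside $|\pi|^\Q$, so close to $|T(y)|$ that the compact subset $Z=\{a\leqslant|T|\leqslant b\}$ of $\aan$ lies in $U$. By \ref{pt_line}, $Z$ consists of the open set $Z^\circ=\{a<|T|<b\}$ and two further points. Subdivide $\Gamma$ at whichever of these two points lie on it. Each open edge, being connected, is then contained in $Z^\circ$ or disjoint from $Z$. Thus $\Gamma\cap Z$ is a finite subgraph of $\Gamma$, and it is a forest because $U$ contains no circle.

A vertex $w$ in $Z^\circ$ belongs to $W_L$, and it has the same degree in this forest as in $\Gamma$. By \ref{pt_line} the component $E_w$ is rational, so stability forces this degree to be at least three. The forest therefore has at most two leaves. But it contains the vertex $y$ of degree at least three, so it has at least three leaves, a contradiction.
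\end{proof}

\begin{proposition}\label{prop_min}
The set $V$ is a triangulation of $C$ and is contained in every triangulation. Hence $C$ has a unique minimal triangulation, namely $\Vmin=V$.
\end{proposition}

\begin{proof}
Take $L$, $G$, and $\calY$ as in \ref{pt_quot}. The formal fibers of $\calY/G$ partition $C\setminus V$ into open semi-affinoid subspaces. If $X$ is one of them, then $X_L=\tau_L^{-1}(X)$ is the disjoint union of the formal fibers of $\calY$ along one $G$-orbit of closed points. These are all discs or all annuli. Since $G$ permutes them transitively, each maps onto $X$, so $X$ is connected. Thus the components of $C\setminus V$ are virtual discs and virtual annuli.

Now let $V'$ be any triangulation and let $X$ be a component of $C\setminus V'$. After enlarging $L$, the space $X_L$ is a disjoint union of discs or annuli. It misses $W_L$ by Lemma~\ref{lem_leaves}, so $X$ misses $\tau_L(W_L)=V$. Therefore $V\subset V'$.
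\end{proof}

\section{Multiplicities and ramification}

In this section we prove the main theorem. Recall that $d$ is the least common multiple of the multiplicities of the points of $\Vmin$.

\begin{theorem}\label{thm_main}
The following hold.
\begin{enumerate}
\item If $\frakC$ has semi-stable reduction over a finite extension $L$ of $K$, then $d$ divides $[L:K]$.
\item The curve $\frakC$ has semi-stable reduction over a tamely ramified extension of $K$ if and only if $p\nmid d$. In that case, the finite extensions giving semi-stable reduction are exactly those that contain $K_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be as in (i). By Proposition~\ref{prop_min}, each $x\in\Vmin$ lies below some $y\in W_L$, so that
\[
|K^\times|\subset|\HH(x)^\times|\subset|\HH(y)^\times|=|L^\times|.
\]
Hence $m(x)$ divides $[L:K]$, which proves (i).

It follows that $L$ can be tamely ramified only if $p\nmid d$. Assume from now on that $p\nmid d$. By (i) and \ref{pt_fields}, every extension giving semi-stable reduction contains $K_d$. To prove (ii), it remains to construct a semi-stable model over $K_d$.

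Take $L$, $G$, and $\calY$ as in \ref{pt_quot}, and set $H=\Gal(L|K_d)$ and $e=[L:K_d]$. Choose uniformizers $\rho=\pi^{1/d}$ of $K_d$ and $\varpi$ of $L$, so that $|\varpi|^e=|\rho|$. Fix one of the charts $\Spec B$ of \ref{pt_quot} and put $A=B[1/\varpi]$. Galois descent for vector spaces gives
\[
A^H=\bigoplus_{j=0}^{d-1}A^G\rho^j
\qquad\text{and}\qquad
A=\bigoplus_{i=0}^{e-1}A^H\varpi^i.
\]
For $f\in A$, let $\|f\|$ be the maximum of $|f(y)|$ over those $y\in W_L$ such that $E_y$ meets $\Spec B$. This is a $G$-invariant ultrametric norm on the $L$-vector space $A$. Its unit ball is $B$. Indeed, every nonzero $f$ can be written as $\varpi^nb$ with $n\in\Z$ and $b\in B\setminus\varpi B$, and $\|b\|=1$ because $B/\varpi B$ is reduced.

\smallskip
\emph{Step 1: the norm takes values in $|K_d|$ on $A^H$.}
An element of $A^G$ is a rational function on $\frakC$. Its absolute value at $y\in W_L$ therefore lies in $|\HH(x)|$, where $x=\tau_L(y)\in\Vmin$. Since $m(x)$ divides $d$, we get $\|A^G\|\subset|K_d|$.

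Now let $f=\sum_j a_j\rho^j$ with $a_j\in A^G$. For $\zeta\in\mu_d$, choose $\sigma_\zeta\in G$ with $\sigma_\zeta(\rho)=\zeta\rho$. Then
\[
a_j\rho^j=\frac1d\sum_{\zeta\in\mu_d}\zeta^{-j}\sigma_\zeta(f).
\]
As $|d|=1$, this gives $\|a_j\rho^j\|\leqslant\|f\|$ for all $j$. Hence $\|f\|=\max_j\|a_j\|\,|\rho|^j$, which lies in $|K_d|$.

\smallskip
\emph{Step 2: the chart descends.}
Let $b\in B$ and write $b=\sum_{i=0}^{e-1}f_i\varpi^i$ with $f_i\in A^H$. By Step 1, the norms of the nonzero terms lie in distinct cosets of $|K_d^\times|$, so $\max_i\|f_i\varpi^i\|=\|b\|\leqslant1$. Thus
\[
\|f_i\|\leqslant|\varpi|^{-i}<|\rho|^{-1}.
\]
Since $\|f_i\|\in|K_d|$, this forces $\|f_i\|\leqslant1$, that is $f_i\in B^H$. The powers $1,\varpi,\dots,\varpi^{e-1}$ form a basis of $R_L$ over $R_{K_d}$, so
\[
B=\bigoplus_{i=0}^{e-1}B^H\varpi^i=B^H\otimes_{R_{K_d}}R_L.
\]

\smallskip
As this holds on every chart, the natural map $\calY\to(\calY/H)\otimes_{R_{K_d}}R_L$ is an isomorphism. Both valuation rings have residue field $k$, so the special fiber of $\calY/H$ is $\calY_k$. Hence $\calY/H$ is a stable model of $\frakC_{K_d}$.
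\end{proof}

\section{Marked curves and the wildly ramified case}\label{sec_comp}

In this section we give two complements. Neither is needed for the proof above.

\begin{point}[Marked curves]
Let $\frakC$ have any genus $g$, and let $\calN\subset\frakC(K)$ be a finite set with $2g-2+\#\calN>0$. Following \cite[Section 8]{FT}, a triangulation of $(C,\calN)$ must place the marked points in distinct components, all of them virtual discs. In a semi-stable model, they must specialize to distinct smooth points. Add to $\Gamma$ the segment joining each marked point to the vertex that bounds its formal fiber, and count these edges in the stability condition. The facts of \ref{pt_models}--\ref{pt_quot} then hold for stable marked models \cite{Knu}.

Proposition~\ref{prop_min} and Theorem~\ref{thm_main} carry over, with three adjustments. First, Lemma~\ref{lem_leaves} is needed only when $U$ contains no marked point, or is a disc containing exactly one. In the latter case we take $T$ to vanish at that point, so that $Z$ avoids $\calN$ and the proof is unchanged. Second, the specializations of the marked points are fixed by $G$, so they stay distinct in $\calY/G$, and $V$ is a triangulation of $(C,\calN)$. Third, the isomorphism $\calY_k\cong(\calY/H)_k$ respects these specializations, so $\calY/H$ is stable as a marked model.
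\end{point}

\begin{point}
We return to unmarked curves of genus at least two. The next statement refines Theorem~\ref{thm_main} when $p$ divides $d$. It uses one more classical fact: there is a smallest extension $L$ giving semi-stable reduction, it is Galois over $K$, and $G=\Gal(L|K)$ acts faithfully on the special fiber of the stable model $\calY$ \cite[Theorem 10.4.44]{Liu}.
\end{point}

\begin{proposition}
Assume that $p>0$, and let $L$ be the smallest extension of $K$ over which $\frakC$ has semi-stable reduction. Then $[L:K]/d$ is a power of $p$.
\end{proposition}

\begin{proof}
For $y\in W_L$, let $D_y\subset G$ be the stabilizer of $E_y$, and let $I_y$ be the kernel of its action on $E_y$. These are the decomposition and inertia groups of $y$ in the extension $L(\frakC)|K(\frakC)$. The ramification index at $y$ is $[L:K]/m(\tau_L(y))$, and it divides $\#I_y$ \cite[I, \S7]{Ser}. So $[L:K]/d$ divides $\#I_y$ for every $y$.

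Suppose that a prime $\ell\neq p$ divides $[L:K]/d$. The group $G$ has a normal $p$-subgroup with cyclic quotient \cite[IV, \S2]{Ser}, so its $\ell$-subgroups are cyclic. By Sylow's theorems, the subgroups of order $\ell$ of $D_y$ are therefore conjugate in $D_y$. The normal subgroup $I_y$ contains one of them, and hence all of them.

Let $N$ be a subgroup of order $\ell$ of some $I_y$. If another component $E_{y'}$ meets $E_y$, then $N$ fixes a common point, through which no third component passes. Thus $N\subset D_{y'}$, and so $N\subset I_{y'}$. Since $\calY_k$ is connected and reduced, $N$ acts trivially on it. This contradicts faithfulness.
\end{proof}

\end{document}
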